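\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}

\title{Euler Characteristics of Automorphism Groups\\ of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$. We give a closed formula for the rational Euler characteristic of $\Out(A_\Gamma)$, valid for every $\Gamma$. We also compute the Euler characteristic of the Fouxe-Rabinovitch group of a free product $G_1*\cdots*G_k*F_n$ for all $k$ and $n$.
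\end{abstract}

\section{Introduction}

The right-angled Artin group $A_\Gamma$ has a generator for each vertex of a finite simplicial graph $\Gamma$, and two generators commute when they are adjacent. The groups $\Out(A_\Gamma)$ interpolate between $\GL_n(\Z)$, for the complete graph, and $\Out(F_n)$, for the graph without edges. At these two ends the rational Euler characteristic $\chi$ is well understood, and it behaves very differently. For $\GL_n(\Z)$ it vanishes once $n\ge3$. For $\Out(F_n)$ it never vanishes and it grows factorially. Here we determine it for all the groups in between.

\paragraph{Related work.}
The case of $\GL_n(\Z)$ is due to Harder \cite{Har}. Smillie and Vogtmann \cite{SV} wrote $\chi(\Out(F_n))$ as a sum over graphs and forests, Kontsevich \cite{Kon} expressed it as an integral, and Borinsky and Vogtmann \cite{BV} found its sign and growth. Jensen, McCammond and Meier \cite{JMM} computed the Euler characteristic of the group of automorphisms of $G_1*\cdots*G_k$ that conjugate each factor. This is the case $n=0$ of our free product formula.

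For general $\Gamma$, the closest work is that of Day and Wade \cite{DW}. Building on the restriction and projection maps of Charney and Vogtmann \cite{ChV}, they decompose $\Out(A_\Gamma)$ recursively into free abelian groups, general linear groups and Fouxe-Rabinovitch groups. In particular, $\chi(\Out(A_\Gamma))$ is defined. We know of no earlier formula for it, nor for the Fouxe-Rabinovitch groups with general $k$ and $n$.

\paragraph{Results.}
Theorem \ref{free} identifies the Euler characteristic of a Fouxe-Rabinovitch group with a coefficient in a cumulant of one-dimensional integrals. Theorem \ref{asym} gives its growth in $n$ when there is one further factor, of nonzero integral Euler characteristic. The main result, Theorem \ref{main}, writes $\chi(\Out(A_\Gamma))$ as a product over certain separating sets of $\Gamma$, which we call walls.

The first step uses the forest sums of \cite{SV} and the evaluation of sums over graphs by Wick's lemma \cite{BIZ}, a method applied to Euler characteristics in \cite{Kon,BH,BV}. The second step is a normal series with one term for each wall. It is in the spirit of \cite{DW}, but its terms are read off directly from $\Gamma$, and we construct it from the standard generators. Walls are closely related to the separating intersections of links of \cite{GPR}.

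\paragraph{Outline.}
Section \ref{sec2} recalls the outer space of a free product and the graphs that index its cells. Section \ref{sec3} evaluates the resulting sum. Section \ref{sec4} treats $\Out(A_\Gamma)$. The last two sections contain tables of values.

\section{The Graph-type Decomposition of Outer Space}\label{sec2}

We use the Euler characteristic of groups of finite homological type \cite[IX.6--7]{Bro}. Passing to a subgroup of index $d$ multiplies it by $d$. For a virtually torsion free group $H$ we need two further facts \cite[IX.7.3]{Bro}.
\begin{itemize}
\item[\bf E1)] If $N$ is normal in $H$, and $N$ and $H/N$ have finite homological type, then so has $H$, and $\chi(H)=\chi(N)\chi(H/N)$.
\item[\bf E2)] Suppose $H$ acts on a contractible complex with finitely many orbits of cells $\sigma$, and the stabilizers $H_\sigma$ have finite homological type. Then so has $H$, and $\chi(H)=\sum_\sigma(-1)^{\dim\sigma}\chi(H_\sigma)$.
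\end{itemize}

Fix a decomposition
$$G=G_1*\cdots*G_k*F_n$$
with each $G_j$ nontrivial and finitely generated. The $G_j$ may be cyclic or freely decomposable. The \emph{Fouxe-Rabinovitch group} $\FR(G)\le\Out(G)$ of the decomposition consists of the classes of automorphisms that act on each $G_j$ as conjugation by some element of $G$. In this section and the next we assume $k+n\ge2$.

\begin{definition}
A \emph{graph of type $(n,k)$} is a finite connected graph $X$, with loops and multiple edges allowed, such that:
\begin{itemize}
\item[\bf G1)] the first Betti number of $X$ is $n$;
\item[\bf G2)] $k$ distinct vertices, called \emph{special}, are labelled $1,\dots,k$;
\item[\bf G3)] all other vertices, called \emph{ordinary}, have valence at least three.
\end{itemize}
A \emph{forest} in $X$ is a set of edges, possibly empty, that contains no cycle and no path between distinct special vertices.
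\end{definition}

There are finitely many graphs of each type. We write $d_j\ge1$ for the valence of the $j$-th special vertex. The group $\Aut(X)$ permutes half-edges and fixes the special vertices.

Consider the $G$-trees with trivial edge stabilizers whose quotient is a graph of type $(n,k)$, with a conjugate of $G_j$ at the $j$-th special vertex and trivial groups at the ordinary vertices. Take them up to equivariant isomorphism and order them by collapsing edges. The trees below a tree $T$ correspond bijectively to the forests of $T/G$. Let $\mathcal K$ be the realization of this poset.

\begin{theorem}[\cite{GL1,GL2,Lev}]\label{spine}
The complex $\mathcal K$ is contractible. The map $T\mapsto T/G$ is a bijection from the $\FR(G)$-orbits of trees to the graphs of type $(n,k)$. If $T/G=X$, the stabilizer of $T$ is an extension
$$1\to\prod_{j=1}^k G_j^{d_j}/Z(G_j)\to \FR(G)_T\to\Aut(X)\to1,$$
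where the center $Z(G_j)$ is embedded diagonally.
\end{theorem}

The cases $k=0$ and $n=0$ go back to \cite{CuV} and \cite{MM}.

\section{The Euler Characteristic of $\FR(G)$}\label{sec3}

Put $S(x)=(1+x)\log(1+x)-x$, and define
$$J_a(z)=\int(1+x)^a\,e^{-S(x)/z}\frac{dx}{\sqrt{2\pi z}}=\sum_{n\ge0}j_n(a)z^n,
\qquad W_a(z)=\frac{J_a(z)}{J_0(z)}=\sum_{n\ge0}w_n(a)z^n .$$
The integral stands for its asymptotic expansion as $z\to0^+$, taken over a small interval around $x=0$. Equivalently, one substitutes $x=\xi\sqrt z$ and integrates term by term against the Gaussian measure in $\xi$. The coefficients are polynomials in $a$, and $j_0=w_0=1$.

Set $P_{n,0}=[z^{n-1}]\log J_0$. For $k\ge1$, define $P_{n,k}$ by
\begin{equation}\label{defP}
a_1\cdots a_k\,P_{n,k}(a_1,\dots,a_k)=[z^{n+k-1}]\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}W_{a_I}(z),
\end{equation}
where $\pi$ runs over the partitions of the set $\{1,\dots,k\}$ and $a_I=\sum_{j\in I}a_j$.

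\begin{theorem}\label{free}
Each $P_{n,k}$ is a polynomial. Suppose that the groups $G_j$ and $G_j/Z(G_j)$ have finite homological type and that $\FR(G)$ is virtually torsion free. Then $\FR(G)$ has finite homological type, and
$$\chi(\FR(G))=P_{n,k}\bigl(\chi(G_1),\dots,\chi(G_k)\bigr)\prod_{j=1}^k\chi\bigl(G_j/Z(G_j)\bigr).$$
\end{theorem}

\begin{proof}
Write $a_j=\chi(G_j)$ and $b_j=\chi(G_j/Z(G_j))$. The group $G_j^{d}/Z(G_j)$ has a normal subgroup $G_j^{d-1}$ with quotient $G_j/Z(G_j)$. By Theorem \ref{spine} and E1),
$$\chi(\FR(G)_T)=\frac1{|\Aut(X)|}\prod_j a_j^{d_j-1}b_j .$$
The $r$-simplices of $\mathcal K$ with top vertex $T$ are the chains of forests $\emptyset=F_0\subsetneq\dots\subsetneq F_r$ in $X$. The stabilizer of a chain has index in $\FR(G)_T$ equal to the size of its orbit. The sum of $(-1)^r$ over the chains ending in $F$ is $(-1)^{|F|}$. Hence E2) gives $\chi(\FR(G))=b_1\cdots b_k\,\Sigma$, where
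$$\Sigma=\sum_X\frac1{|\Aut(X)|}\sum_{F\subset X}(-1)^{|F|}\prod_ja_j^{d_j-1}.$$
It remains to prove that $\Sigma=P_{n,k}$, with the $a_j$ regarded as variables.

A pair $(X,F)$ is the same as a graph $Y=X/F$ of type $(n,k)$ together with a tree at each vertex of $Y$, whose legs are the half-edges at that vertex. These trees have no automorphisms fixing the legs and the special vertex. So $a_1\cdots a_k\Sigma$ is a sum over $Y$ of $1/|\Aut(Y)|$ times a product of vertex weights. Each weight counts trees, with a factor $-1$ for every edge and a factor $a_j$ for every half-edge at the $j$-th special vertex.

Let $R(x)$ be the exponential generating function, by number of legs, of the branches that can issue from a vertex of such a tree and contain only ordinary vertices. A branch is either a leg, or an edge leading to an ordinary vertex with at least two further branches. Thus $R=x-(e^R-1-R)$, that is, $R=\log(1+x)$. The weights at the $j$-th special vertex therefore have generating function
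$$e^{a_jR}=(1+x)^{a_j}.$$
Rooting a tree at one leg shows that the generating function $U$ of the ordinary weights satisfies $U'=e^R-1-R=x-\log(1+x)$. Hence $U=x^2/2-S$.

Now fix $I\subset\{1,\dots,k\}$ and expand
$$J_{a_I}=\int\prod_{j\in I}(1+x)^{a_j}\;e^{U(x)/z}\,e^{-x^2/2z}\frac{dx}{\sqrt{2\pi z}} .$$
The Gaussian moment of $x^{2e}$ is $z^e$ times the number of pairings of $2e$ half-edges. So, by Wick's lemma, $J_{a_I}$ is the weighted sum over all graphs $Y$, connected or not, with special vertices labelled by $I$. The exponent of $z$ is the number of edges minus the number of ordinary vertices. Dividing by $J_0$ removes the components without special vertices.

It follows that $W_{a_I}$ is the sum, over all partitions of $I$, of the product of the connected sums for the blocks. By M\"obius inversion on the lattice of partitions, the sum in \eqref{defP} is the connected sum for $\{1,\dots,k\}$. A graph of type $(n,k)$ occurs in it with the factor $z^{n+k-1}$.
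\end{proof}

\begin{corollary}\label{grushko}
Suppose in addition that the $G_j$ are freely indecomposable and not infinite cyclic, that each $\Out(G_j)$ has finite homological type, and that $\Out(G)$ is virtually torsion free. Let $\nu$ be the number of permutations of $G_1,\dots,G_k$ that preserve isomorphism types. Then
$$\chi(\Out(G))=\frac1\nu\,\chi(\FR(G))\prod_j\chi(\Out(G_j)).$$
\end{corollary}

\begin{proof}
By uniqueness of the Grushko decomposition, the subgroup preserving the conjugacy class of every $G_j$ has index $\nu$. It maps onto $\prod_j\Out(G_j)$ with kernel $\FR(G)$.
\end{proof}

\subsection{Recursive and Asymptotic Formulas For $w_n(a)$}

By \eqref{defP}, the polynomials $P_{n,k}$ with $k\ge1$ are determined by the $w_n(a)=aP_{n,1}(a)$. These can be computed without integrating.

\begin{proposition}\label{rec}
For $n\ge1$ we have
\begin{align}
j_n(a+1)&=j_n(a)-(n-a-\tfrac32)\,j_{n-1}(a),\label{recj}\\
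w_n(a+1)&=\sum_{i=0}^nw_i(1)\,w_{n-i}(a)+(a+1-n)\,w_{n-1}(a).\label{recw}
\end{align}
Moreover $a^2$ divides $w_n(a)$, and this together with \eqref{recw} determines $w_n$. For $n\ge2$ we have $w_n(1)=(1-n)P_{n,0}$.
\end{proposition}

\begin{proof}
The integral of the derivative of $(1+x)^{a+1}e^{-S/z}$ vanishes. Since $(1+x)S'=S+(1+x)-1$, this reads
$$J_{a+1}=\bigl(1+(a+\tfrac12)z\bigr)J_a-z^2J_a' ,$$
which is \eqref{recj}. Dividing by $J_0$ gives $W_1=1+z/2-z^2J_0'/J_0$ and $W_{a+1}=W_1W_a+azW_a-z^2W_a'$. These yield the last assertion and \eqref{recw}. We have $W_0=1$, and $\partial_aJ_a$ vanishes at $a=0$ because $\log(1+x)=S'$. So $a^2$ divides $w_n$. Given $w_0,\dots,w_{n-1}$, two solutions of \eqref{recw} differ by a polynomial of degree at most one, which proves uniqueness.
\end{proof}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
$(n,k)$ & $P_{n,k}$\\ \hline
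$(0,2)$ & $1$\\
$(0,3)$ & $a_1+a_2+a_3-2$\\
$(1,1)$ & $a/2$\\
$(1,2)$ & $(a_1^2+a_1a_2+a_2^2-2a_1-2a_2+1)/2$\\
$(2,1)$ & $a(3a^2-8a+6)/24$\\
$(3,1)$ & $a\bigl((a-2)^4+1\bigr)/48$\\
$(4,1)$ & $a(15a^6-240a^5+1580a^4-5472a^3+10560a^2-10880a+4920)/5760$
\end{tabular}

\medskip
{\sc Table 1: Some of the polynomials $P_{n,k}$}
\end{center}

Setting $a=1$ recovers the known values $-1/24$, $-1/48$ and $-161/5760$ of $\chi(\Out(F_n))$ for $n=2,3,4$.

Below, factorials of half-integers are values of Euler's function. Borinsky and Vogtmann \cite{BV} proved that
$$\chi(\Out(F_{n+1}))\sim-\omega_n,\qquad \omega_n=\frac{(n-\frac32)!}{\sqrt{2\pi}\,\log^2n}.$$

\begin{theorem}\label{asym}
Let $a$ be a nonzero integer. As $n\to\infty$,
$$w_n(a)\sim\omega_n\quad\text{if }a>0,\qquad
w_n(a)\sim\frac{(n-a-\frac32)!\,(\log n)^{-a-1}}{\sqrt{2\pi}\,(-a-1)!}\quad\text{if }a<0.$$
\end{theorem}

\begin{proof}
Let $m_n=n!\,n^\alpha\log^\beta(n+1)$ with $\alpha,\beta$ fixed. For some constant $c$ we have $m_im_{n-i}\le c\,m_n\min(i,n-i)^c/\binom ni$, so
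\begin{equation}\label{conv}
\sum_{0<i<n}m_im_{n-i}=O(m_n/n).
\end{equation}
If a series $f$ without constant term has coefficients $f_n$ of exact order $m_n$, Bender's theorem \cite{Ben} gives $[z^n]e^{\pm f}\sim\pm f_n$. We take $f=\log J_0$, whose coefficients are the $\chi(\Out(F_{n+1}))$. Thus $j_n(0)\sim-\omega_n$ and $[z^n]J_0^{-1}\sim\omega_n$.

Let $a>0$. Since $\omega_n\sim n\,\omega_{n-1}$, induction on $a$ using \eqref{recj} gives $j_n(a)=o(\omega_n)$. The claim follows from $W_a=J_aJ_0^{-1}$ and \eqref{conv}.

Let $a<0$, and put $r_n(a)=j_n(a)/(n-a-\frac32)!$. By \eqref{recj},
\begin{equation}\label{recr}
r_n(-1)=\sum_{i=0}^n\frac{j_i(0)}{(i-\frac12)!},\qquad
r_n(a)-r_{n-1}(a)=\frac{r_n(a+1)}{n-a-\frac32}\quad(a\le-2).
\end{equation}
For $0<\sigma<1$, let $x_-<0<x_+$ be the real solutions of $S(x)=\sigma$, and set
$$h(\sigma)=\frac{d}{d\sigma}(x_+-x_-)=\frac1{\log(1+x_+)}-\frac1{\log(1+x_-)} .$$
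Using $\sigma$ as the variable of integration in $J_0$ shows that, near $\sigma=0$,
$$h(\sigma)=\sqrt{2\pi}\sum_{i\ge0}\frac{j_i(0)}{(i-\frac12)!}\,\sigma^{i-1/2}.$$
The coefficients are $O(1/(i\log^2i))$, so the series converges absolutely at $\sigma=1$. By analyticity it represents $h$ on $(0,1)$. As $\sigma\to1$ we have $1+x_+\to e$ and $1+x_-\to0$, so $h\to1$. Therefore $r_n(-1)\to1/\sqrt{2\pi}$. Summing \eqref{recr} repeatedly gives the stated asymptotic for $j_n(a)$. It dominates $\omega_n$, so \eqref{conv} gives $w_n(a)\sim j_n(a)$.
\end{proof}

\begin{example}
Let $G=\Z/q*\Z/q*\Z$ with $q\ge2$. The group $\Out(G)$ is virtually torsion free \cite{GL1}. With $\phi$ the totient function, Corollary \ref{grushko} and Table 1 give
$$\chi(\Out(G))=\frac{(q-1)(q-3)}{4q^2\phi(q)^2}.$$
This is negative for $q=2$, zero for $q=3$ and positive for $q\ge4$. So the nonvanishing of $\chi(\Out(F_n))$ does not extend to free products.
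\end{example}

\section{The Euler Characteristic of $\Out(A_\Gamma)$}\label{sec4}

Let $V$ be the vertex set of $\Gamma$, and write $A=A_\Gamma$. We identify a set $D\subset V$ with the subgraph it spans. The subgroup $A_D$ that it generates is a retract of $A$, and
$$\chi(A_D)=\sum_K(-1)^{|K|},$$
where $K$ runs over the cliques of $D$, including the empty one. The link $\lk(v)$ is the set of neighbors of $v$, and the star is $\st(v)=\lk(v)\cup\{v\}$. We put
$$D^\perp=\{v: D\subset\lk(v)\},\qquad Z(D)=\{v\in D: D\subset\st(v)\},\qquad \widehat D=D^\perp\cup Z(D).$$
The center of $A_D$ is $A_{Z(D)}$, and its centralizer is $A_{\widehat D}=A_{D^\perp}\times A_{Z(D)}$ \cite{Ser}. We write $\ad(g)$ for the map $x\mapsto gxg^{-1}$. We will often use that a nontrivial free factor of a group is malnormal, and so contains its own normalizer.

Write $u\le v$ if $\lk(u)\subset\st(v)$. This is a preorder, and any permutation of one of its equivalence classes is a graph automorphism. By the theorem of Laurence and Servatius \cite{Lau,Ser}, $\Aut(A)$ is generated by $\Aut(\Gamma)$ and the following \emph{elementary} automorphisms, each fixing the vertices not mentioned:
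\begin{enumerate}
\item inversions $u\mapsto u^{-1}$;
\item transvections $u\mapsto uv$, for $u\le v$ and $u\ne v$;
\item partial conjugations, which conjugate one component of $\Gamma-\st(v)$ by $v$.
\end{enumerate}
The group $\Out(A)$ is virtually torsion free \cite{ChV}, so E1) applies to all its subgroups.

\subsection{The Contribution of a Wall}

For $C\subset V$, let $\partial C$ be the set of vertices outside $C$ with a neighbor in $C$. A component $C$ of $\Gamma-L$ is \emph{full} if $\partial C=L$.

\begin{definition}
A set $L\subset V$ is a \emph{wall} if $L^\perp\ne\emptyset$ and $\Gamma-L$ has at least two full components.
\end{definition}

Every vertex of $L^\perp$ lies in a full component. It follows that the walls are exactly the sets $\partial K$, where $K$ is a component of $\Gamma-\st(v)$ for some $v$. The empty set is a wall if and only if $\Gamma$ is disconnected.

Fix a wall $L$. Let $n$ be the number of its full components with one vertex; these vertices lie in $L^\perp$. Call the other full components \emph{large}. Let $C_1,\dots,C_k$ be the large components that meet $L^\perp$, and let $M_1,\dots,M_m$ be those that do not. Set
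$$D_j=C_j\cap L^\perp,\qquad D_j'=\{v\in D_j: C_j\not\subset\st(v)\}.$$
Then
\begin{equation}\label{dec}
G:=A_{L^\perp}=A_{D_1}*\cdots*A_{D_k}*F_n .
\end{equation}
With $t=\chi(G)$, $a_j=\chi(A_{D_j})$ and $b_j=\chi(A_{D_j'})$, define
\begin{equation}\label{eL}
e(L)=\begin{cases}
t^m\,P_{n,k}(a_1,\dots,a_k)\,b_1\cdots b_k& \text{if } n+k\ge2,\\
t^{m-1}\,b_1&\text{if }(n,k)=(0,1),\\
t^{m-1}/2&\text{if }(n,k)=(1,0).
\end{cases}
\end{equation}
In the last two cases $m\ge1$. Throughout, $0^0=1$.

Call $L$ \emph{tight} if $C_j\subset\st(v)$ for every $j$ and every $v\in Z(D_j)$. In that case $D_j'=D_j-Z(D_j)$. If $L$ is not tight, some $A_{D_j'}$ has a direct factor $\Z$, and $e(L)=0$.

Let $H=G*A_{M_1}*\cdots*A_{M_m}$, a subgroup of $A$ generated by vertices. Let $Q_L\le\Out(H)$ consist of the classes of automorphisms that preserve $G$ and act on each $A_{D_j}$ and each $A_{M_i}$ as conjugation by an element of $G$.

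\begin{proposition}\label{QL}
The group $Q_L$ has finite homological type. If $L$ is tight, then $\chi(Q_L)=e(L)$.
\end{proposition}

\begin{proof}
Since $G$ and $H$ are right-angled Artin groups, $Q_L$ and the group $\FR(G)$ of \eqref{dec} are virtually torsion free. If $m=0$, then $Q_L=\FR(G)$ and Theorem \ref{free} applies.

Let $m\ge1$. Each class has exactly one representative of the above form that fixes $M_m$ pointwise. Hence $Q_L\cong G^{m-1}\rtimes\mathcal F$, where $\mathcal F$ is the preimage of $\FR(G)$ in $\Aut(G)$. By E1),
$$\chi(Q_L)=t^{m-1}\,\chi(G/Z(G))\,\chi(\FR(G)).$$
If $n+k\ge2$, then $Z(G)$ is trivial and we use Theorem \ref{free}. If $(n,k)=(0,1)$, then $G=A_{D_1}$ and $\FR(G)$ is trivial. If $(n,k)=(1,0)$, then $G=\Z$ and $\FR(G)$ has order two.
\end{proof}

\subsection{The General Case}

Let $V_0$ be the set of vertices whose link is not a wall. Put
$$\iota(\Gamma)=|\Aut(\Gamma)|\Big/\prod_E|E|!\,,$$
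where $E$ runs over the equivalence classes of $\le$.

\begin{theorem}\label{main}
If one star of $\Gamma$ is properly contained in another, or if three vertices have the same star, then $\chi(\Out(A_\Gamma))=0$. Otherwise, let $r$ be the number of unordered pairs of vertices with the same star. Then
$$\chi(\Out(A_\Gamma))=\frac1{\iota(\Gamma)}\Bigl(\frac12\Bigr)^{|V_0|-2r}\Bigl(-\frac1{24}\Bigr)^{r}\prod_{L}e(L),$$
where $L$ runs over the walls of $\Gamma$ and $e(L)$ is given by \eqref{eL}.
\end{theorem}

The proof has three steps. In Section \ref{s1} we attach normal subgroups to families of walls. In Section \ref{s2} we show that the successive quotients are the groups $Q_L$, up to abelian kernels. In Section \ref{s3} we multiply the contributions.

\subsubsection{Normal Subgroups Attached to Walls}\label{s1}

Let $O\le\Out(A)$ be generated by the elementary automorphisms. It is normalized by $\Aut(\Gamma)$, so $\Out(A)=O\cdot\Aut(\Gamma)$.

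\begin{lemma}\label{index}
An outer automorphism lies in $O$ if and only if, on $H_1(A)=\Z^V$, it sends each vertex $u$ into the span of $\{v:v\ge u\}$. The index of $O$ is $\iota(\Gamma)$.
\end{lemma}

\begin{proof}
The condition defines a subgroup containing $O$. A graph automorphism satisfies it exactly when it preserves each equivalence class. In that case it lies in $O$, because a transposition of equivalent vertices is a product of transvections and inversions.
\end{proof}

\begin{definition}
For a wall $L$, let $B_L$ be the group of automorphisms of $A$ that fix every vertex outside the full components, preserve $A_{\widehat L}$, and act on each large component as conjugation by an element of $A_{\widehat L}$.
\end{definition}

On $H_1(A)$, the group $B_L$ moves only vertices $u$ with $\lk(u)=L$. It sends them into the span of $\widehat L=\{v:v\ge u\}$. So its image $O_L$ in $\Out(A)$ lies in $O$. A partial conjugation of a component $K$ lies in $B_{\partial K}$. If $\lk(u)$ is a wall, the inversion and the transvections of $u$ lie in $B_{\lk(u)}$.

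For a set $\mathcal D$ of walls, let $O_{\mathcal D}$ be generated by the $O_L$ with $L\in\mathcal D$. We call $\mathcal D$ \emph{closed} if it contains every wall contained in one of its members. When $\mathcal D$ is the set of walls properly contained in $L$, we write $O_{<L}$.

\begin{proposition}\label{normal}
If $\mathcal D$ is closed, then $O_{\mathcal D}$ is normal in $O$.
\end{proposition}

\begin{proof}
It suffices to prove that $\langle O_{<L},O_L\rangle$ is normal for every wall $L$. By induction on $|L|$ we may assume that $O_{<L}$ is normal.

Let $R\supset L$ be the complement of the union of the full components. Call an automorphism $\theta$ \emph{adapted} if it preserves $A_L$, $A_R$, and $A_{L\cup C}$ for each full component $C$. Such a $\theta$ also preserves the centralizer $A_{\widehat L}$ of $A_L$. An element $\beta\in B_L$ is the identity on $A_R$. For a large component $C$, it acts on $A_{L\cup C}$ as $\ad(g)$ with $g\in A_{\widehat L}$, and then $\theta\beta\theta^{-1}$ acts there as $\ad(\theta(g))$. So adapted automorphisms normalize $B_L$. It is therefore enough to show that each elementary automorphism lies, modulo inner ones, in the group generated by $O_{<L}$, $O_L$ and the adapted automorphisms.

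Inversions are adapted. For a transvection $u\mapsto uv$ there are four cases.
\begin{itemize}
\item If $u\in L$, then $\st(v)$ meets two full components. So $v\in L$, and the transvection is adapted.
\item If $u$ lies in a large component $C$, it has a neighbor in $C$. So $v\in C\cup L$, and the transvection is adapted.
\item If $\{u\}$ is a full component, the transvection lies in $B_L$.
\item Let $u\in R-L$. If $v\in R$, the transvection is adapted. Otherwise $u$ and $v$ lie in different components of $\Gamma-L$, which forces $\lk(u)\subsetneq L$. As $\{u\}$ is a component of $\Gamma-\st(v)$, its link is a wall, and the transvection lies in $O_{<L}$.
\end{itemize}

Now consider the partial conjugations by a vertex $v$. They are adapted if $v\in L$. Otherwise let $C$ be the component of $\Gamma-L$ containing $v$, and let $K$ be a component of $\Gamma-\st(v)$ disjoint from $L$. If $K\subset C$, the partial conjugation of $K$ is adapted. If not, $K$ is a component of $\Gamma-L$. Then $\partial K\subset L$, and the partial conjugation lies in $O_L$ or $O_{<L}$. Finally, at most one component of $\Gamma-\st(v)$ meets $L$, since the vertices of $L-\st(v)$ are joined through a full component other than $C$. Modulo $\ad(v)$, its partial conjugation is the inverse of the product of the others.
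\end{proof}

\subsubsection{The Successive Quotients}\label{s2}

\begin{proposition}\label{quot}
Suppose that $L\notin\mathcal D$ and that $\mathcal D$ and $\mathcal D\cup\{L\}$ are closed. There is an exact sequence
$$1\to\Lambda\to O_{\mathcal D\cup\{L\}}/O_{\mathcal D}\to Q_L\to1,$$
where $\Lambda$ is abelian and is generated by the classes of:
\begin{itemize}
\item[\rm i)] the maps $u\mapsto uv$, with $\lk(u)=L$ and $v\in Z(L)$;
\item[\rm ii)] the conjugations of one large component by a vertex $v\in Z(L)$;
\item[\rm iii)] the conjugations of $C_j$ by a vertex $v\in Z(D_j)$.
\end{itemize}
\end{proposition}

\begin{proof}
The middle group is a quotient of $B_L$. Let $p:A\to H$ be the retraction that kills the vertices outside $H$. Each $\beta\in B_L$ preserves $\langle H,A_L\rangle$ and fixes $L$. So $\bar\beta=p\circ\beta|_H$ is an automorphism of $H$, and $\beta\mapsto[\bar\beta]$ is a homomorphism $q:B_L\to Q_L$.

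\smallskip
\emph{The map $q$ is onto.} Let $\alpha$ be an automorphism as in the definition of $Q_L$, and let $g_C\in G$ be its conjugator for the large component $C$. Define $\beta$ to be $\ad(g_C)$ on $C$, to be $\alpha$ on the one-vertex full components, and to be the identity elsewhere. This respects the relations of $A$, because $G$ centralizes $A_L$. It agrees with $\alpha$ on $H$. The same construction for $\alpha^{-1}$, with conjugators $\alpha^{-1}(g_C)^{-1}$, gives an inverse. So $\beta\in B_L$ and $\bar\beta=\alpha$.

\smallskip
\emph{The map $q$ factors through the middle group.} We first claim that every element of $O_{\mathcal D}$ has a representative $\theta$ that fixes $L^\perp$ pointwise and preserves $A_{C\cup L}$ for each full component $C$ of $\Gamma-L$. Such automorphisms form a group, so it suffices to treat the class of $\beta'\in B_{L'}$ with $L'\in\mathcal D$.

Since $\mathcal D$ is closed, there is a vertex $x\in L-L'$. Let $K$ be its component in $\Gamma-L'$. Choose $g\in A_{\widehat{L'}}$ so that $\theta=\ad(g)\beta'$ fixes $K$ pointwise if $K\neq\{x\}$, and take $g=1$ if $K=\{x\}$. In both cases $\theta$ fixes $L'$, and hence it fixes $\lk(x)\supset L^\perp$. If $C$ is disjoint from $L'$, then $C\subset K$ and $L\subset K\cup L'$, so $\theta$ fixes $C\cup L$ pointwise. If $C$ contains a vertex $y\in L'$, then $\widehat{L'}\subset\st(y)\subset C\cup L$. Both $\theta$ and $\theta^{-1}$ send each vertex $w$ into $\langle w,A_{\widehat{L'}}\rangle$, so $\theta$ preserves $A_{C\cup L}$. This proves the claim.

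Now let $\beta\in B_L$ represent an element of $O_{\mathcal D}$, say $\beta=\ad(h)\theta$ with $\theta$ as in the claim. Then $\ad(p(h))^{-1}\bar\beta$ is the identity on $G$ and maps each $A_{M_i}$ into itself. Thus $p(h)$ normalizes $G$, so it lies in $G$. It follows that $\ad(p(h))^{-1}\bar\beta$ acts on $A_{M_i}$ as conjugation by an element of $G$, which must be trivial by malnormality. Hence $q(\beta)=1$.

\smallskip
\emph{The kernel.} For $g\in G$, let $\gamma_g\in B_L$ conjugate all full components by $g$. The map $g\mapsto\gamma_g$ is a homomorphism. For a vertex $v\in L^\perp$, the components of $\Gamma-L$ that are not full are components of $\Gamma-\st(v)$, and their boundaries are properly contained in $L$. Modulo $\ad(v)$, the map $\gamma_v$ is the inverse of the product of their partial conjugations. So every $\gamma_g$ represents an element of $O_{<L}\subset O_{\mathcal D}$.

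If $q(\beta)=1$, then $\bar\beta=\ad(g)$ with $g\in G$. After composing with $\gamma_g^{-1}$ we may assume that $\bar\beta$ is the identity. Then $\beta$ multiplies each one-vertex full component by an element of $A_{Z(L)}$. It conjugates each $M_i$ by an element of $A_{Z(L)}$, and each $C_j$ by an element of $A_{Z(D_j)}\times A_{Z(L)}$. Automorphisms of this form lie in $\ker q$, and they fix all these multipliers and conjugators. So they form an abelian group, generated by the maps i)--iii).
\end{proof}

\begin{lemma}\label{inf}
Let $\mathcal D$ be the set of walls properly contained in $L$. If there is a generator of type {\rm i)}, or if $L$ is not tight, then $\Lambda$ is infinite.
\end{lemma}

\begin{proof}
A generator $u\mapsto uv$ of type i) has infinite order modulo $O_{<L}$, because $O_{<L}$ fixes the class of $u$ in $H_1(A)$.

Suppose next that $v\in Z(D_j)$ and $C_j\not\subset\st(v)$. Let $\tau$ be the corresponding generator of type iii), and let $C$ be a full component other than $C_j$. For any wall $L'\subsetneq L$, the sets $C_j$ and $C$ lie in one component of $\Gamma-L'$. So every element of $O_{<L}$ acts on $A_{C_j}*A_C$ as conjugation by an element of $A$. Suppose that $\tau^i$ acts on it as $\ad(h)$. By retracting, we may assume $h\in A_{C_j}*A_C$. Then $h$ centralizes $A_C$ and normalizes $A_{C_j}$, so $h=1$. Hence $v^i$ is central in $A_{C_j}$, which forces $i=0$.
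\end{proof}

\begin{lemma}\label{triv}
Suppose that all walls are tight and that no star is properly contained in another. Then the group $\Lambda$ of Proposition \ref{quot} is always trivial.
\end{lemma}

\begin{proof}
We first show that, for any vertex $v$ with $\st(v)\ne V$, the boundaries of the components of $\Gamma-\st(v)$ have a greatest element. Let $N$ be a maximal one, and let $C$ be the full component of $\Gamma-N$ containing $v$. Suppose that some $w\in C\cap N^\perp$ lies outside $\st(v)$, and let $K$ be its component in $\Gamma-\st(v)$. Then $\partial K\supset N$. Also $K\subsetneq C$, so $\partial K$ meets $C$. This contradicts maximality. Hence $v\in Z(C\cap N^\perp)$. Either $C=\{v\}$ or tightness applies, and in both cases $\st(v)=C\cup N$. The components of $\Gamma-\st(v)$ are then components of $\Gamma-N$, so their boundaries lie in $N$.

Generators of type iii) are trivial by tightness. A generator of type i) would give $\st(u)\subsetneq\st(v)$, since $v$ has a neighbor in a second full component. It remains to consider the conjugation $\tau$ of a large component $C$ by $v\in Z(L)$. We may assume that $C\not\subset\st(v)$.

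As $L\subset\st(v)$, each component of $\Gamma-\st(v)$ lies in a component of $\Gamma-L$. At least one lies in $C$. It is a proper subset of $C$, because $v$ has a neighbor in $C$, so its boundary meets $C$. Hence the greatest boundary $N$ meets $C$. It is therefore the boundary of a subset of $C$, and $N\subset C\cup L$. Every component $K\not\subset C$ of $\Gamma-\st(v)$ now satisfies $\partial K\subset N-C\subset L-\{v\}$. Modulo $\ad(v)$, the map $\tau$ is the inverse of the product of the partial conjugations of these $K$. So it represents an element of $O_{<L}\subset O_{\mathcal D}$.
\end{proof}

\subsubsection{The Proof of Theorem \ref{main}}\label{s3}

Let $\mathcal W$ be the set of all walls. Two observations describe the quotient $O/O_{\mathcal W}$. Let $u\ne v$.
\begin{itemize}
\item If $u\le v$ and $u\in V_0$, then $\st(u)\subset\st(v)$. Otherwise $\{u\}$ would be a component of $\Gamma-\st(v)$, and $\lk(u)$ would be a wall.
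\item If $\st(u)\subset\st(v)$, then $v\in V_0$. Otherwise $u\in\lk(v)$ would have a neighbor in a full component of $\Gamma-\lk(v)$ other than $\{v\}$.
\end{itemize}

Let $T\le\Aut(A)$ be generated by the inversions and transvections of the vertices in $V_0$. It fixes $V-V_0$. It sends each $u\in V_0$ into the abelian group generated by the clique $\{v:\st(u)\subset\st(v)\}\subset V_0$. So $T$ acts faithfully on $\Z^{V_0}\subset H_1(A)$, where $O_{\mathcal W}$ acts trivially. All other elementary automorphisms lie in $O_{\mathcal W}$, so $O/O_{\mathcal W}\cong T$.

As a matrix group, $T$ is block triangular. It maps onto $\prod_E\GL_{|E|}(\Z)$, where $E$ runs over the sets of vertices of $V_0$ with a common star. The kernel is finitely generated, torsion free and nilpotent. It is nontrivial exactly when $\st(u)\subsetneq\st(v)$ for some $u\in V_0$, and then its Euler characteristic is zero. Recall that $\chi(\GL_d(\Z))$ is $1/2$ for $d=1$, is $-1/24$ for $d=2$, and is $0$ for $d\ge3$ \cite{Har}.

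List the walls in any order that extends inclusion. Propositions \ref{QL}, \ref{normal} and \ref{quot}, together with E1) and Lemma \ref{index}, give
\begin{equation}\label{prod}
\chi(\Out(A))=\frac{\chi(T)}{\iota(\Gamma)}\prod_L\chi(\Lambda_L)\,\chi(Q_L),
\end{equation}
where $\Lambda_L$ is the abelian kernel at the step that adds $L$. For any given wall $L$, we may choose the order so that only walls contained in $L$ precede it. Hence \eqref{prod} vanishes whenever Lemma \ref{inf} applies to some wall.

Suppose that $\st(u)\subsetneq\st(v)$. If $u\in V_0$, then $\chi(T)=0$. Otherwise $u\mapsto uv$ is a generator of type i) for the wall $\lk(u)$, and Lemma \ref{inf} applies. If three vertices have the same star, they lie in $V_0$, and again $\chi(T)=0$. This proves the first assertion.

In the remaining case $\chi(T)=(1/2)^{|V_0|-2r}(-1/24)^r$. If some wall $L$ is not tight, then \eqref{prod} vanishes by Lemma \ref{inf}, and so does $e(L)$. If all walls are tight, then every $\Lambda_L$ is trivial by Lemma \ref{triv}, and $\chi(Q_L)=e(L)$ by Proposition \ref{QL}. In both cases the formula holds. \hfill$\Box$

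\begin{example}
Join two vertices $x,y$ by $n\ge2$ paths of length two and $m\ge1$ paths of length three. The wall $\{x,y\}$ contributes $(1-n)^m\chi(\Out(F_n))$. The other $2m+2$ walls are links of vertices and contribute $1/2$ each. Since $V_0$ is empty and $\iota(\Gamma)=2\cdot m!$, we get
$$\chi(\Out(A_\Gamma))=\frac{(1-n)^m}{2^{2m+3}\,m!}\,\chi(\Out(F_n)).$$
\end{example}

In Table 2, $\Gamma$ is the disjoint union of a graph $\Gamma_0$ and $n$ isolated vertices.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|r|r|r|r}
$\Gamma_0\ \backslash\ n$ & $0$ & $1$ & $2$ & $3$\\ \hline
pentagon & $1/320$ & $1/640$ & $1/7680$ & $1/7680$\\
$K_{2,3}$ & $1/1152$ & $1/576$ & $1/3456$ & $1/13824$\\
two disjoint edges & $1/1152$ & $1/2304$ & $17/27648$ & $41/27648$\\
Petersen graph & $1/122880$ & $3/20480$ & $33/40960$ & $257/163840$
\end{tabular}

\medskip
{\sc Table 2: Some values of $\chi(\Out(A_\Gamma))$}
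\end{center}

\begin{thebibliography}{99}
\bibitem{Ben} E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} 9 (1975).
\bibitem{BIZ} D. Bessis, C. Itzykson, J.-B. Zuber, Quantum field theory techniques in graphical enumeration, \emph{Adv. Appl. Math.} 1 (1980).
\bibitem{BH} G. Bini, J. Harer, Euler characteristics of moduli spaces of curves, \emph{J. Eur. Math. Soc.} 13 (2011).
\bibitem{BV} M. Borinsky, K. Vogtmann, The Euler characteristic of $\Out(F_n)$, \emph{Comment. Math. Helv.} 95 (2020).
\bibitem{Bro} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.
\bibitem{ChV} R. Charney, K. Vogtmann, Finiteness properties of automorphism groups of right-angled Artin groups, \emph{Bull. London Math. Soc.} 41 (2009).
\bibitem{CuV} M. Culler, K. Vogtmann, Moduli of graphs and automorphisms of free groups, \emph{Invent. Math.} 84 (1986).
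\bibitem{DW} M. B. Day, R. D. Wade, Relative automorphism groups of right-angled Artin groups, \emph{J. Topol.} 12 (2019).
\bibitem{GL1} V. Guirardel, G. Levitt, The outer space of a free product, \emph{Proc. London Math. Soc.} 94 (2007).
\bibitem{GL2} V. Guirardel, G. Levitt, Deformation spaces of trees, \emph{Groups Geom. Dyn.} 1 (2007).
\bibitem{GPR} M. Gutierrez, A. Piggott, K. Ruane, On the automorphisms of a graph product of abelian groups, \emph{Groups Geom. Dyn.} 6 (2012).
\bibitem{Har} G. Harder, A Gauss--Bonnet formula for discrete arithmetically defined groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 4 (1971).
\bibitem{JMM} C. Jensen, J. McCammond, J. Meier, The Euler characteristic of the Whitehead automorphism group of a free product, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{Kon} M. Kontsevich, Formal (non)commutative symplectic geometry, in \emph{The Gelfand Mathematical Seminars 1990--1992}, Birkh\"auser, 1993.
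\bibitem{Lau} M. R. Laurence, A generating set for the automorphism group of a graph group, \emph{J. London Math. Soc.} 52 (1995).
\bibitem{Lev} G. Levitt, Automorphisms of hyperbolic groups and graphs of groups, \emph{Geom. Dedicata} 114 (2005).
\bibitem{MM} D. McCullough, A. Miller, Symmetric automorphisms of free products, \emph{Mem. Amer. Math. Soc.} 122 (1996).
\bibitem{Ser} H. Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989).
\bibitem{SV} J. Smillie, K. Vogtmann, A generating function for the Euler characteristic of $\Out(F_n)$, \emph{J. Pure Appl. Algebra} 44 (1987).
\end{thebibliography}

\end{document}
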